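\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\pr}{pr}
\newcommand{\A}{\mathrm A}
\newcommand{\B}{\mathrm B}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\ff}{\mathfrak f}
\newcommand{\kk}{\mathbf k}
\newcommand{\Hs}{H^{\mathrm{spin}}}
\newcommand{\He}{H^{\mathrm{ev}}}
\newcommand{\Ho}{H^{\mathrm{odd}}}

\title{The exact chamber structure of spin Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

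\begin{document}
\begin{abstract}
We determine the domains of polynomiality of double spin Hurwitz numbers in every genus, for arbitrary odd ramification, ordinary or completed, over the remaining branch points. A numerical criterion decides across which resonance hyperplanes the polynomial changes, for the signed count and for even and odd covers separately. We compute the numbers on the hyperplanes themselves and prove a wall-crossing formula with two factors. When three profiles vary, piecewise polynomiality can fail. We show that it always holds on residue classes modulo $4$.
\end{abstract}
\maketitle

\section{Introduction}
We study how the signed count of covers of $\mathbb P^1$ with odd ramification depends on the ramification orders. Our starting point is the theorem of Cobigo and Hahn \cite{CH} on piecewise polynomiality and wall-crossing. We remove its restrictions on the ramification and find the optimal chamber structure.

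\medskip\noindent\textbf{Classical theory.}
Double Hurwitz numbers are piecewise polynomial in the profiles over $0$ and $\infty$ \cite{GJV}. Their wall-crossing was found in genus $0$ in \cite{SSV}, and in all genera by tropical methods in \cite{CJM}. Johnson \cite{Joh15} gave a Fock space treatment, which was extended to completed cycles in \cite{SSZ}. For ordinary cycles of length greater than $2$, the count can jump on a wall. In genus $0$ with one such cycle, this is the drop in size of isoresidual fibres computed in \cite{GT}.

\medskip\noindent\textbf{Spin theory.}
Spin Hurwitz numbers \cite{EOP,Gun} weight each cover by the parity of a theta characteristic. Suppose that every branch point other than $0$ and $\infty$ carries the same completed cycle. For this case, Giacchetto, Kramer and Lewa\'nski \cite{GKL} proved piecewise polynomiality and expressed wall-crossing through vacuum expectations, and Wang and Yang \cite{WY} gave a closed formula for the connected numbers. Cobigo and Hahn \cite{CH} gave a tropical proof of polynomiality. Their wall-crossing formula is a sum of products of three smaller Hurwitz numbers, one of them disconnected. These results leave open which walls are needed, and they do not treat ordinary ramification, where the numbers are actual counts of covers.

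\subsection{Results}
Let $n\ge4$ be even, and let $x\in\mathbb Z^n$ have odd entries with sum zero. Its positive and negative entries give the profiles over $0$ and $\infty$. The remaining ramification is a fixed \emph{datum} $\kk$, consisting of $b\ge1$ points of odd orders $k_j=r_j+1\ge3$. Each point is \emph{ordinary} or \emph{completed}, and ordinary points may share a fibre. The genus $g\ge0$ is given by
\[
r_1+\dots+r_b=2g-2+n .
\]
Let $\Hs(x)=\Hs(x;\kk)$ be the connected spin Hurwitz number. If all points are ordinary, then $\Hs=\He-\Ho$, where $\He$ and $\Ho$ count even and odd covers, and $H=\He+\Ho$ is the classical number.

Write $x_I=\sum_{i\in I}x_i$, and similarly $r_S$. The \emph{walls} $W_I=\{x_I=0\}$, for $\emptyset\ne I\subsetneq[n]$, divide the space $\{x_{[n]}=0\}\subset\mathbb R^n$ into relatively open \emph{faces}. Faces of codimension $0$ and $1$ are called \emph{chambers} and \emph{facets}.

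\subsubsection{Polynomiality and the exact walls}
\begin{theorem}\label{thm:poly}
Let $\kk$ be any datum.
\begin{enumerate}
\item On every face, $\Hs$ is a polynomial of degree at most $2g+b-1$. On a chamber the degree is exactly $2g+b-1$ and the leading form is positive. If all points are ordinary, this form is $2^{-g}$ times that of $H$.
\item If all points are completed, each chamber polynomial is valid on the closed chamber. Its homogeneous components have degrees $2g+b-1-2j$ for $0\le j\le g$. On the chamber, the $j$-th component has the sign of the Bernoulli number $B_{2j}$.
\end{enumerate}
\end{theorem}

For equal completed cycles, compare \cite[Theorem 6.4]{GKL}. The signs in (2) are the spin analogue of those in \cite{Joh15,SSZ}.

Call a wall \emph{genuine} if the chamber polynomial changes across each of its facets, and \emph{removable} if it changes across none. Let $R$ be the sum of the $r_j$ over the ordinary points, and put
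\begin{align*}
\cD_0&=\{(r_S,r_{S^c}) : \emptyset\ne S\subsetneq[b]\},\\
\cD_1&=\{(r_S+u,\ r_{S'}+v) : S\sqcup S'=\{\text{completed points}\},\ u,v\in2\mathbb Z_{\ge0},\ u+v=R-2\}.
\end{align*}
A set of pairs \emph{reaches} $(s,t)$ if it contains a pair $(s',t')$ with $s'\ge s$ and $t'\ge t$. Our main result is the following.

\begin{theorem}\label{thm:walls}
Let $\kk$ be any datum and $W_I$ any wall.
\begin{enumerate}
\item The wall is genuine for $\Hs$ if $\cD_0\cup\cD_1$ reaches $(|I|-1,|I^c|-1)$. Otherwise it is removable.
\item Suppose that all points are ordinary and $g\ge1$. Then the wall is genuine for both $\He$ and $\Ho$, with one exception. If $g=1$, $|I|$ is odd and $\cD_0$ does not reach $(|I|-1,|I^c|-1)$, it is removable for $\Ho$.
\item Let $|I|$ be even, so that $W_I$ contains odd vectors. On a facet of $W_I$, subtract an adjacent chamber polynomial from $\Hs$. If $\cD_1$ reaches $(|I|-2,|I^c|-2)$, the difference has degree $2g+b-1$ and negative leading form. Otherwise it is zero.
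\end{enumerate}
\end{theorem}

In the two pure cases the criterion reads as follows.

\begin{corollary}
For $b$ completed $(r+1)$-cycles, the setting of \cite{GKL,CH}, the wall $W_I$ is genuine if and only if
\[
\max\Big(1,\Big\lceil\frac{|I|-1}{r}\Big\rceil\Big)+\max\Big(1,\Big\lceil\frac{|I^c|-1}{r}\Big\rceil\Big)\le b .
\]
If all points are ordinary, the table says when $W_I$ is genuine for $\Hs$. Here $S$ is a non-empty proper subset of $[b]$.
\[
\begin{array}{c|ccc}
 & g=0 & g=1 & g\ge2\\ \hline
|I|\text{ odd} & \text{some } r_S=|I|-1 & \text{always} & \text{always}\\
|I|\text{ even} & \text{never} & \text{some } r_S=|I| & \text{always}
\end{array}
\]
In this case no chamber polynomial is valid on an adjacent facet with $|I|$ even.
\end{corollary}

\subsubsection{Wall-crossing}
Let the chambers $C_+$ and $C_-$ share a facet in $W_I$, with $\delta=x_I>0$ on $C_+$. Exchanging $I$ with $I^c$ and $C_+$ with $C_-$ if necessary, assume $|I|\ge2$. Fix a point $\xi$ of the facet. For $K\in\{I,I^c\}$, consider the zero-sum vectors $(x|_K,t_1,\dots,t_l)$ with $x|_K$ close to $\xi|_K$ and all $t_a$ small and positive. They lie in one chamber. Let $\Hs_K$ denote its polynomial.

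\begin{theorem}[see Theorem \ref{thm:wc}]\label{thm:wcintro}
If all points are completed, then for odd $x$ with $\delta>0$ the polynomial of $C_+$ minus that of $C_-$ equals
\[
\sum_{\emptyset\ne S\subsetneq[b]}\ \sum_{y}\frac{\prod_a y_a}{|\Aut y|}\,
\Hs_I(x|_I,-y;\kk|_S)\,\Hs_{I^c}(x|_{I^c},y;\kk|_{S^c}),
\]
where $y$ runs over the partitions of $\delta$ into odd parts. For an arbitrary datum, the sum over $S$ is replaced by a coproduct.
\end{theorem}

Thus the two-factor shape of the genus $0$ formula in \cite{CH} persists in all genera. The third factor disappears because the first polynomial is evaluated outside its own chamber.

\medskip\noindent\textbf{Strategy.}
We attach a Lie element to each chamber. Its coefficients are positive, by the commutation argument of \cite{Joh15,SSZ}. The classical and spin numbers are obtained from the same element through two different cocycles, which reflects the square root relation between the two theories \cite{Lee,AS}. Wall-crossing follows from the Poincar\'e--Birkhoff--Witt theorem, in the spirit of Ruelle's identity for retarded products \cite{EGS}. Ordinary cycles are signed combinations of products of completed cycles, so cancellation has to be excluded. We do this with the degree bounds for character cumulants from \cite{DFS,MS}.

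\subsubsection{Varying all ramification orders}
Finally, we ask whether two varying profiles are the limit. Fix $g$ and $s\ge3$, and assign a point of $\mathbb P^1$ to each $i\in[s]$, with repetitions allowed. For odd $e_1,\dots,e_s\ge3$, count the connected genus $g$ covers with exactly $s$ labelled ramification points, the $i$-th having order $e_i$ and lying over its assigned point.

\begin{theorem}\label{thm:all}
There is a finite arrangement of affine hyperplanes $e_I-e_J=\mathrm{const}$ such that $\He(e)$ and $\Ho(e)$ are polynomial on the intersection of each face with each residue class of $e$ modulo $4$. The congruence condition cannot be dropped: for $g=1$ and three points in distinct fibres, $H(e)$ is a polynomial wherever covers exist, but $\Hs(e)$ is not piecewise polynomial.
\end{theorem}

We do not determine the minimal arrangement in this setting. For a target of positive genus the question does not arise, since $g$ then bounds all ramification orders.

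\subsection{Overview}
Section \ref{sec:prelim} collects the background on Fock spaces and characters. Section \ref{sec:poly} proves Theorems \ref{thm:poly} and \ref{thm:walls}(3). Section \ref{sec:wc} proves the wall-crossing formula and the rest of Theorem \ref{thm:walls}. Section \ref{sec:all} proves Theorem \ref{thm:all}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Put $\zeta(z)=2\sinh(z/2)$ and $\cS(z)=\zeta(z)/z$. For a list $\lambda$ of positive integers, of length $\ell(\lambda)$ and sum $|\lambda|$, put $r(\lambda)=|\lambda|-\ell(\lambda)$, $\lambda!=\prod\lambda_j!$ and $p_\lambda=\prod p_{\lambda_j}$. The degree of $p_\lambda$ is $|\lambda|$.

We treat the classical theory (type $\A$) and the spin theory (type $\B$) together. The algebra $\Lambda^\A=\mathbb Q[p_1,p_2,\dots]$ consists of functions of a partition $\mu$, and $\Lambda^\B=\mathbb Q[p_1,p_3,\dots]$ of functions of a strict partition $\nu$, where
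\[
p_k(\mu)=\sum_i\big((\mu_i-i+\tfrac12)^k-(-i+\tfrac12)^k\big),\qquad p_k(\nu)=\sum_i\nu_i^k .
\]
The normalised character $\Ch^\A_\rho\in\Lambda^\A$ is
\[
\Ch^\A_\rho(\mu)=|\mu|(|\mu|-1)\cdots(|\mu|-|\rho|+1)\,\frac{\chi^\mu(\rho,1,\dots,1)}{\chi^\mu(1,\dots,1)} .
\]
For $\rho$ with odd parts, $\Ch^\B_\rho\in\Lambda^\B$ is defined in the same way, with $\chi^\mu$ replaced by the coefficient of the Schur $P$-function $P_\nu$ in the power sums.

\subsection{Fock space formalism}
The Lie algebra $\mathfrak g^\A$ has as a basis the coefficients of power series $\E_m(z)$, $m\in\mathbb Z$, with bracket
\begin{equation}\label{eq:bracket}
[\E_m(z),\E_{m'}(w)]=\zeta(mw-m'z)\,\E_{m+m'}(z+w).
\end{equation}
We call $m$ the \emph{energy}. The elements $[z^l]\E_m(z)$ with $l+m$ odd span a subalgebra $\mathfrak g^\B$.

For $T\in\{\A,\B\}$, the algebra $\mathfrak g^T$ acts projectively on the Fock space of type $T$; see \cite[\S2]{OP} and \cite[\S5]{GKL}. Elements of energy $\ge0$ kill the vacuum, and those of energy $\le0$ kill the covacuum. The commutator of operators is \eqref{eq:bracket} plus a scalar $\omega$, which vanishes unless $m'=-m$:
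\begin{equation}\label{eq:cocycle}
\begin{gathered}
\omega(\E_m(z),\E_{-m}(w))=\zeta(m(z+w))\,\frac{\tau_T(z+w)}{z+w},\\
\tau_\A(z)=\frac1{\cS(z)},\qquad
\tau_\B(z)=\frac{\cosh(z/2)}{2\cS(z)}=\frac12\sum_{j\ge0}\frac{B_{2j}z^{2j}}{(2j)!}.
\end{gathered}
\end{equation}
We let $\Lambda^T$ act through $p_k=k![z^k]\E_0(z)$, and put $\alpha_m=\E_m(0)$. In type $\B$, the vectors $\prod_a\alpha_{-y_a}|0\rangle$, for partitions $y$ into odd parts, form an orthogonal basis. Their squared norms are $2^{-\ell(y)}|\Aut y|\prod y_a$.

For $F\in\Lambda^T$ set
\[
G^\bullet_T(x;F)=\frac1{\prod|x_i|}\Big\langle\prod_{x_i>0}\alpha_{x_i}\ F\prod_{x_i<0}\alpha_{x_i}\Big\rangle .
\]
Define $G_T(x;F)$, linearly in $F$, by the recursion
\begin{equation}\label{eq:exp}
G_T^\bullet(x;p_\lambda)=\sum\prod_K G_T(x|_K;p_{\lambda^K}).
\end{equation}
The sum is over all partitions of $[n]$ into zero-sum blocks $K$ and all assignments of the factors of $p_\lambda$ to blocks. The list $\lambda^K$ records the factors assigned to $K$.

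\subsection{Hurwitz numbers and completed cycles}
The parity of a cover $f$ with odd ramification orders and ramification divisor $R_f$ is the parity of $h^0(f^*\mathcal O(-1)\otimes\mathcal O(R_f/2))$. We label the zeros, the poles and the $b$ further points, and weight each cover by $1/|\Aut f|$. Put
\[
F^T_\kk=\frac1{k_1\cdots k_b}\prod_{\rho}\Ch^T_\rho\prod_{j\text{ completed}}p_{k_j},
\]
where $\rho$ runs over the lists of orders in the ordinary fibres. The character formulae of Frobenius and Gunningham \cite{Gun}, in the Fock space form of \cite{OP,GKL}, give the disconnected numbers:
\[
H^\bullet(x;\kk)=G_\A^\bullet(x;F^\A_\kk),\qquad
H^{\mathrm{spin},\bullet}(x;\kk)=2^{1-g}G_\B^\bullet(x;F^\B_\kk).
\]
When some points are completed, these are definitions. The connected numbers are determined by the analogue of \eqref{eq:exp} in which each of the $b$ \emph{points} is assigned to a block. For equal completed cycles we recover the numbers of \cite{GKL,CH}, up to a constant factor.

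\subsection{Character cumulants}
For a non-empty set $J$ of ordinary points in one fibre, define $\kappa_J^T$ recursively by $\Ch^T_{(k_j)_{j\in J}}=\sum_\pi\prod_{J'\in\pi}\kappa^T_{J'}$, where $\pi$ runs over the set partitions of $J$. For a completed point put $\kappa^T_{\{j\}}=p_{k_j}$. Then
\begin{equation}\label{eq:F}
F^T_\kk=\frac1{k_1\cdots k_b}\sum_\pi\prod_{J\in\pi}\kappa^T_J ,
\end{equation}
where $\pi$ runs over the partitions of $[b]$ that refine the fibres, completed points being singletons.

\begin{lemma}\label{lem:kappa}
\begin{enumerate}
\item Every monomial $p_\lambda$ of $\kappa^T_J$ has $\ell(\lambda)\ge1$, $r(\lambda)$ even, and $r(\lambda)\le r_J-2(\ell(\lambda)-1)$.
\item For an ordinary point of order $k$, we have $\kappa^\A_{\{j\}}=p_k-\frac k2\sum_{a+c=k-1}p_ap_c$ modulo terms of degree at most $k-2$.
\item The coefficient of $p_{r_J+1}$ is the same in $\kappa_J^\A$ and $\kappa_J^\B$. For odd $a,c$ with $a+c=r_J$, the coefficient of $p_ap_c$ in $\kappa^\B_J$ is twice that in $\kappa^\A_J$.
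\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $J$ is ordinary. Filter $\Lambda^\A$ by giving $p_a$ weight $a+1$. The $i$-th free cumulant then has weight $i$ \cite[\S\S2, 10]{IO}. By \cite[Theorem 1.6]{DFS}, each monomial of $\kappa_J^\A$ in the free cumulants comes from a transitive factorisation $\sigma_1\sigma_2$ of a permutation of type $(k_j)_{j\in J}$. Its weight is the total number of cycles of $\sigma_1$ and $\sigma_2$, which is at most $r_J+2$ by Euler's formula. This is the inequality in (1). Transposing partitions fixes $\kappa_J^\A$ and multiplies $p_\lambda$ by $(-1)^{r(\lambda)}$, so $r(\lambda)$ is even. There is no constant term, since $\kappa^\A_J(\emptyset)=0$.

The top weight part of $\Ch_k^\A$ is $-\frac1k[t^{k+1}]\exp(-k\sum_ap_at^{a+1})$ \cite[\S3]{IO}. With (1), this gives (2).

By \cite[Theorems 1.3 and 1.4]{MS}, $\Ch^\A_\rho$ is a sum over factorisations $\sigma_1\sigma_2$ whose terms are multiplicative over the orbits of $\langle\sigma_1,\sigma_2\rangle$. Moreover, $\Ch_\rho^\B(\nu)$ is the same sum at the double $\tilde\nu$ of $\nu$, with a factor $\frac12$ for each orbit. Hence $\kappa_J^\B(\nu)=\frac12\kappa_J^\A(\tilde\nu)$. The double has modified Frobenius coordinates $(\nu_i+\frac12\mid\nu_i-\frac12)$, so
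\[
p_a(\tilde\nu)=2\sum_{c\text{ odd}}\binom ac2^{c-a}p_c(\nu).
\]
This substitution preserves the number of factors and raises no index. It gives (1) in type $\B$, and also (3).
\end{proof}

A \emph{term} of \eqref{eq:F} is a choice of $\pi$ and of one monomial from each $\kappa_J$. We call it \emph{split} if one of these monomials has at least two factors. Put $N=\sum k_j$, so that $N+1-n=2g+b-1$.

\begin{lemma}\label{lem:terms}
\begin{enumerate}
\item A term with product $p_\lambda$ has $|\lambda|\le r_{[b]}+2|\pi|-\ell(\lambda)\le N$. The only term of degree $N$ is $\prod_jp_{k_j}/k_j$.
\item The split terms of degree $N-1$, called \emph{simple splittings}, arise from $\prod p_{k_j}$ by replacing one ordinary $p_{k_j}$ by $p_ap_c$ with $a+c=r_j$. They all occur, with negative coefficients, provided $a$ and $c$ are odd in type $\B$.
\item If the factors of a split term of type $\B$ are divided into lists $\lambda'$ and $\lambda''$, then $\cD_1$ reaches $(r(\lambda'),r(\lambda''))$. Every pair in $\cD_1$ equals $(r(\lambda'),r(\lambda''))$ for a simple splitting of type $\B$ with $a$ in $\lambda'$ and $c$ in $\lambda''$.
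\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from Lemma \ref{lem:kappa} by summing over $J$. In a split term, the ordinary points contribute at most $R-2$ to $r(\lambda)$. In type $\B$ each factor contributes an even number. This gives the first claim of (3).

For the second, order the ordinary points. Given an even $u\in[0,R-2]$, there is a point $j$ such that the sum $u_0$ of the preceding $r_i$ satisfies $u_0\le u\le u_0+r_j-2$. Split $j$ with $a=u-u_0+1$. Put the earlier ordinary points in $\lambda'$ and the later ones in $\lambda''$.
\end{proof}

\section{Piecewise polynomiality}\label{sec:poly}
\subsection{The Lie element of a chamber}
Fix a list $\lambda$ of length $\ell\ge1$ and commuting variables $\epsilon_j$ with $\epsilon_j^2=0$. Put $D=\prod_j(1+\epsilon_jp_{\lambda_j})$ and $\epsilon^S=\prod_{j\in S}\epsilon_j$. The coefficient of $\epsilon^S$ in any bracket below is linear in each $p_{\lambda_j}$ with $j\in S$. We therefore compute in $\mathfrak g^\A$ with $\E_0(z_j)$ in place of $p_{\lambda_j}$, and extract coefficients at the end.

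Let $I$ be an index set with $|I|\ge2$, and let $C$ be a chamber of $\{x_I=0\}\subset\mathbb R^I$. Let $\sigma_i$ be the sign of $x_i$ on $C$. Put $X_i=\alpha_{x_i}$ if $\sigma_i=+1$. If $\sigma_i=-1$, put
\begin{equation}\label{eq:dress}
X_i=D\alpha_{x_i}D^{-1}=\sum_{S\subset[\ell]}\epsilon^S\prod_{j\in S}\zeta(-x_iz_j)\ \E_{x_i}(z_S).
\end{equation}
Let $X_I$ be the product of the $X_i$, with the positive letters on the left. Since $D$ fixes the vacuum, \eqref{eq:exp} says that
\[
\prod_i|x_i|\cdot G_T(x;p_\lambda)=[\epsilon^{[\ell]}]\langle X_I\rangle^\circ
\]
whenever $x$ has signs $\sigma$. Here $\langle\cdot\rangle^\circ$ is the cumulant of the factors.

The cumulant is the coefficient of $t$ in the vacuum expectation on the $t$-th tensor power of the Fock space, where operators act by the Leibniz rule. It is therefore compatible with the relation $YZ-ZY=[Y,Z]$. Moreover:
\begin{itemize}
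\item[$(*)$] The cumulant of a product of at least two iterated commutators vanishes if the last has energy $\ge0$ or the first has energy $\le0$.
\end{itemize}
Indeed, that factor acts on the vacuum or covacuum by $t$ times a scalar, and the expectation of the other factors is also divisible by $t$.

Now regard the $X_i$ as generators of a free Lie algebra $\ff$, with enveloping algebra $\cU$. A real vector $\xi$ gives $X_i$ the weight $\xi_i$, and splits $\ff=\ff_-\oplus\ff_0\oplus\ff_+$ by the sign of the weight. By the Poincar\'e--Birkhoff--Witt theorem,
\[
\cU=\cU(\ff_0)\oplus(\ff_-\cU+\cU\ff_+).
\]
The projection $\pr_\xi$ to $\cU(\ff_0)$ preserves the degree in each letter. It commutes with homomorphisms of Lie algebras that preserve weights.

For $\xi\in C$ put $L_C=\pr_\xi(X_I)$. To compute it, repeatedly replace adjacent factors $YZ$ by $ZY+[Y,Z]$ whenever $Y$ has positive and $Z$ negative weight. No non-empty proper subset of the letters has weight zero, so the process ends with
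\begin{equation}\label{eq:straight}
X_I=L_C+(\text{products with negative first factor and positive last factor}).
\end{equation}
It exhibits $L_C$ as a sum of iterated brackets, in which every bracket has a positive left entry and a negative right entry.

Evaluate $L_C$ in $\mathfrak g^\A$ at an arbitrary $x\in\mathbb Z^I$, not necessarily of sum zero, and write
\[
L_C=\prod_{i\in I}(\sigma_ix_i)\sum_S\epsilon^S\,U_C(x;z|_S)\,\E_{x_I}(z_S).
\]
The term $S=\emptyset$ vanishes, because the $\alpha_m$ commute in $\mathfrak g^\A$.

\begin{lemma}\label{lem:U}
Let $S\ne\emptyset$. The coefficient of $z^\mu$ in $U_C$ is a homogeneous polynomial in $x$ of degree $|\mu|-|I|$. On $x_I=0$ we have $U_C=z_SV_C$ for a power series $V_C$ with polynomial coefficients.

The coefficient of $z^\mu$ in $U_C$ is strictly positive on $C$ if all $\mu_j\ge1$ and $r(\mu)\in|I|-1+2\mathbb Z_{\ge0}$. Otherwise it is identically zero. The same holds for $V_C$, with $|I|-2$ in place of $|I|-1$.
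\end{lemma}

\begin{proof}
Expand using \eqref{eq:bracket} and \eqref{eq:dress}. Each summand is a product of $|S|+|I|-1$ factors $\zeta(\cdot)$, with arguments bilinear in $x$ and $z$. On $C$ these arguments have non-negative coefficients in $z$. For each $j\in S$, one factor from \eqref{eq:dress} is divisible by $z_j$.

Each summand is also divisible by every $x_i$. If $X_i$ carries some $\epsilon_j$, this is visible in \eqref{eq:dress}. If not, the innermost bracket containing $X_i$ gives a factor $\pm\zeta(x_iz_{S'})$. On $x_I=0$, the outermost bracket gives $\zeta(x_Kz_S)$ with $x_K>0$ on $C$, which is divisible by $z_S$. Since $\zeta$ is odd with positive coefficients, all claims follow except strict positivity.

For that, consider the summands in which the first negative letter $X_m$ carries all of $S$. There the other letters commute with each other. Modulo these relations we can compute $\pr_\xi(X_I)$ by moving the positive letters to the far right and the other negative letters to the far left. The result is the iterated bracket of $X_m$ with all other letters. These summands therefore contribute
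\[
\frac{z_S^{|I|-2}}{|x_m|}\prod_{j\in S}\zeta(|x_m|z_j)\prod_{i\ne m}\cS(x_iz_S)
\]
to $V_C$. This series contains every allowed monomial, and so does its product with $z_S$.
\end{proof}

\subsection{Chamber polynomials}
For $F\in\Lambda^T$ without constant term, define $P_{T,C}(x;F)$ by linearity from
\begin{equation}\label{eq:P}
P_{T,C}(x;p_\lambda)=\lambda!\,[z^\lambda]\ \tau_T(z_{[\ell]})\,V_C(x;z).
\end{equation}

\begin{proposition}\label{prop:P}
We have $G_T(x;F)=P_{T,C}(x;F)$ at all odd points of the closure of $C$. Suppose that $r(\lambda)=2h+|I|-2$ with $h\in\mathbb Z$. If $h<0$, then $P_{T,C}(x;p_\lambda)=0$. Otherwise
\[
P_{T,C}(x;p_\lambda)=\sum_{j=0}^h\big([z^{2j}]\tau_T\big)\,v_j(x),
\]
where $v_j$ is independent of $T$, homogeneous of degree $|\lambda|+1-|I|-2j$, and positive on $C$.
\end{proposition}

\begin{proof}
On the closure of $C$, \eqref{eq:straight} and $(*)$ give $\langle X_I\rangle^\circ=\langle L_C\rangle$, with brackets read as commutators of operators. Only the scalar $\omega$ of the outermost bracket contributes. By \eqref{eq:bracket} and \eqref{eq:cocycle}, taking this scalar amounts to replacing $\E_0(z_S)$ by $\tau_T(z_S)/z_S$. This gives \eqref{eq:P}. The rest follows from Lemma \ref{lem:U}, with $v_j=\lambda![z^\lambda]z_{[\ell]}^{2j}V_C$.
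\end{proof}

\subsection{Values on the walls}
On a wall, $\Hs$ need not equal $2^{1-g}G_\B(x;F^\B_\kk)$, because the factors coming from one ordinary point may be assigned to different blocks. We record this by a graph.

A \emph{configuration} consists of a term of $F_\kk^\B$, a partition of $[n]$ into zero-sum blocks $K$, and an assignment of the factors of the term to blocks. Its graph has as vertices the sets $J\in\pi$ and the blocks $K$. Each factor is an edge, joining the set it comes from to the block it is assigned to. The weight of the configuration is $2^{1-g}$ times the coefficient of the term times $\prod_KG_\B(x|_K;p_{\lambda^K})$.

\begin{proposition}\label{prop:graph}
For every odd $x$, the number $\Hs(x)$ is the total weight of the configurations with connected graph.
\end{proposition}

\begin{proof}
By \eqref{eq:exp} and \eqref{eq:F}, the total weight of all configurations is $H^{\mathrm{spin},\bullet}(x)$. Every component of a graph contains a block $K$. Weights are multiplicative over components, since $1-g=(n-r_{[b]})/2$ is additive. Hence the connected sums satisfy the recursion that determines $\Hs$.
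\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
On a face, the set of configurations is constant, and each $x|_K$ stays in one closed chamber. In a connected graph every block receives a factor, so the weight is a polynomial by Proposition \ref{prop:P}. With $c$ blocks, its degree is at most $|\lambda|+c-n$. Connectedness gives $\ell(\lambda)\ge|\pi|+c-1$, so Lemma \ref{lem:terms}(1) bounds the degree by $N+1-n$.

On a chamber $C$ there is only one block, and
\begin{equation}\label{eq:chamber}
\Hs=2^{1-g}P_{\B,C}(x;F_\kk^\B),\qquad H=P_{\A,C}(x;F^\A_\kk).
\end{equation}
The leading forms come from the unique term of degree $N$. Since $\tau_\B(0)=\frac12$ and $\tau_\A(0)=1$, part (1) follows.

If all points are completed, every vertex $J$ has valence one. A connected graph then has a single block, so the first formula in \eqref{eq:chamber} holds on the closure of $C$. Part (2) now follows from Proposition \ref{prop:P} and \eqref{eq:cocycle}.
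\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walls}(3)]
The configurations with one block give the chamber polynomial. The other connected configurations have blocks $I$ and $I^c$, and their terms are split. By Proposition \ref{prop:P}, such a configuration has non-zero weight exactly when $r(\lambda^I)\ge|I|-2$ and $r(\lambda^{I^c})\ge|I^c|-2$. Its degree is then $|\lambda|+2-n$.

By Lemma \ref{lem:terms}(3), this can happen only if $\cD_1$ reaches $(|I|-2,|I^c|-2)$, and then it happens for a simple splitting. The simple splittings are the only contributions of degree $N+1-n$, and their leading forms are all negative.
\end{proof}

\section{Wall-crossing formulae and the exact walls}\label{sec:wc}
Let $C_\pm$, $I$, $\delta$ and $\xi$ be as in the introduction, with $|I|\ge2$. Let $\sigma_i$ be the signs on $C_+$, and put
\[
WC_T(x;F)=P_{T,C_+}(x;F)-P_{T,C_-}(x;F).
\]
For $K\in\{I,I^c\}$ with $|K|\ge2$, the vector $\xi|_K$ lies in a chamber. Let $L_K$ and $U_K$ be its Lie element and series. If $I^c=\{i\}$, put instead
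\[
L_{I^c}=D\alpha_{x_i}D^{-1}-\alpha_{x_i},\qquad U_{I^c}(z|_S)=\frac1\delta\prod_{j\in S}\zeta(\delta z_j)\quad(S\ne\emptyset).
\]
We will use that odd points are Zariski dense in every chamber with an even number of coordinates.

\subsection{Wall-crossing formulae}
\begin{proposition}\label{prop:wc}
We have $\prod_i(\sigma_ix_i)\,WC_T(x;p_\lambda)=[\epsilon^{[\ell]}]\,\omega(L_I,L_{I^c})$. Equivalently,
\begin{equation}\label{eq:wcU}
WC_T(x;p_\lambda)=\lambda!\,[z^\lambda]\ \delta\,\cS(\delta z_{[\ell]})\,\tau_T(z_{[\ell]})\sum_{\emptyset\ne S\subsetneq[\ell]}U_I(z|_S)\,U_{I^c}(z|_{S^c}).
\end{equation}
\end{proposition}

\begin{proof}
First let $|I^c|\ge2$. Both chambers then use the same word $X=X_{[n]}$. The only non-empty sets of letters with $\xi$-weight zero are $I$, $I^c$ and $[n]$. Hence
\[
\pr_\xi(X)=L+\sum_aY_aZ_a,
\]
where $L$, $Y_a$ and $Z_a$ are multilinear Lie elements in the letters of $[n]$, $I$ and $I^c$ respectively. Map $\ff$ to the direct sum of the free Lie algebras on $I$ and $I^c$. This kills $L$ and commutes with $\pr_\xi$, so $\sum_aY_a\otimes Z_a=L_I\otimes L_{I^c}$.

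Every subset sum that is non-zero at $\xi$ keeps its sign on $C_\pm$. By $(*)$, the cumulant of $X-\pr_\xi(X)$ therefore vanishes on both chambers. Thus $\langle X\rangle^\circ$ equals $\langle L\rangle+\omega(L_I,L_{I^c})$ on $C_+$, and $\langle L\rangle$ on $C_-$. By \eqref{eq:bracket} and \eqref{eq:cocycle}, $\langle L\rangle$ is a single polynomial in $x$. Subtracting gives the claim.

Now let $I^c=\{i\}$, so that $x_i=-\delta$. By \eqref{eq:straight},
\begin{align*}
\langle X_I\,D\alpha_{x_i}D^{-1}\rangle&=\omega(L_I,D\alpha_{x_i}D^{-1})&&\text{on }C_+,\\
\langle\alpha_{x_i}X_I\rangle&=-\omega(L_I,\alpha_{x_i})&&\text{on }C_-.
\end{align*}
On $C_+$ we divide by $|x_i|=\delta$, and on $C_-$ by $|x_i|=-\delta$. Subtracting again gives the claim.
\end{proof}

Let $\Delta$ be the coproduct on $\Lambda^\B$ with $\Delta p_k=p_k\otimes1+1\otimes p_k$. For $F$ without constant term, write $\Delta F-F\otimes1-1\otimes F=\sum F'\otimes F''$. Let $P_K$ be the type $\B$ polynomial of the chamber used to define $\Hs_K$.

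\begin{theorem}\label{thm:wc}
For every odd $x$ with $\delta>0$,
\[
WC_\B(x;F)=\sum_y\frac{2^{\ell(y)}\prod_ay_a}{|\Aut y|}\sum P_I(x|_I,-y;F')\,P_{I^c}(x|_{I^c},y;F''),
\]
where $y$ runs over the partitions of $\delta$ into odd parts. The wall-crossing of $\Hs$ is the case $F=2^{1-g}F_\kk^\B$.
\end{theorem}

\begin{proof}
We omit terms without any $\epsilon_j$. On the chamber defining $P_K$, the word is $\alpha_{t_1}\cdots\alpha_{t_l}X_K$, and $X_K|0\rangle=L_K|0\rangle$. For $|K|\ge2$ this follows from \eqref{eq:straight}, and for $|K|=1$ it holds by definition. Therefore
\[
\prod_{i\in K}(\sigma_ix_i)\prod_at_a\cdot P_K(x|_K,t;D-1)=\big\langle[\alpha_{t_1},[\dots,[\alpha_{t_l},L_K]\dots]]\big\rangle .
\]
Both sides are polynomials, so the identity holds for all odd zero-sum vectors. For $K=I^c$ and $t=y$, the right side is $\langle\prod\alpha_{y_a}\,L_{I^c}\rangle$. For $K=I$ and $t=-y$, it is $(-1)^{\ell(y)}\langle L_I\prod\alpha_{-y_a}\rangle$, and this sign cancels that of $\prod t_a$.

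Since $\delta>0$, inserting the orthogonal basis gives
\[
\omega(L_I,L_{I^c})=\langle L_IL_{I^c}\rangle=\sum_y\frac{2^{\ell(y)}}{|\Aut y|\prod y_a}\Big\langle L_I\prod\alpha_{-y_a}\Big\rangle\Big\langle\prod\alpha_{y_a}\,L_{I^c}\Big\rangle .
\]
Now apply Proposition \ref{prop:wc}.
\end{proof}

For completed points, the two factors have genera $g_1$ and $g_2$ with $g=g_1+g_2+\ell(y)-1$. So $2^{1-g}2^{\ell(y)}=2^{1-g_1}2^{1-g_2}$, and Theorem \ref{thm:wcintro} follows.

\subsection{The exact walls}
Say that $p_\lambda$ \emph{crosses} $I$ if $\lambda$ can be divided into non-empty lists $\lambda'$ and $\lambda''$ with $r(\lambda')\ge|I|-1$ and $r(\lambda'')\ge|I^c|-1$.

\begin{lemma}\label{lem:cross}
Let $r(\lambda)$ be even. If $p_\lambda$ does not cross $I$, then $WC_T(x;p_\lambda)=0$. Otherwise $WC_T(x;p_\lambda)$ has degree $|\lambda|+1-n$ and leading form $\tau_T(0)w_\lambda$. Here $w_\lambda$ is independent of $T$ and positive at all points of $C_+$ near $\xi$.
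\end{lemma}

\begin{proof}
Every monomial $z^\mu$ of $U_K$ has all $\mu_j\ge1$ and $r(\mu)\ge|K|-1$. So the vanishing follows from \eqref{eq:wcU}. The part of \eqref{eq:wcU} of highest possible degree $|\lambda|+1-n$ is obtained by replacing $\tau_T$ by $\tau_T(0)$. It involves finitely many coefficients of $U_I$ and $U_{I^c}$. Near $\xi$ in $C_+$ these are non-negative, and those with all $\mu_j\ge1$ and $r(\mu)=|K|-1$ are positive. For $|K|\ge2$ this follows from Lemma \ref{lem:U} by continuity, and for $|K|=1$ from the definition.

If $p_\lambda$ crosses $I$, lower its entries to a list $\mu$ for which both inequalities are equalities. Then $|\lambda|-|\mu|=r(\lambda)-n+2$ is even. So $z^{\lambda-\mu}$ occurs in $\cS(\delta z_{[\ell]})$, and $w_\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walls}(1) and (2)]
The conditions in the theorem are symmetric in $I$ and $I^c$ and do not involve the facet. It therefore suffices to treat the facet fixed above, using \eqref{eq:chamber}.

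\emph{Step 1: $\cD_0$ reaches $(|I|-1,|I^c|-1)$.} The unique term of degree $N$ crosses $I$. So the wall-crossing of $H$ has a non-zero leading form $w$, and that of $\Hs$ has leading form $2^{-g}w$. For $g\ge1$, the forms $\frac12(1\pm2^{-g})w$ for $\He$ and $\Ho$ are non-zero as well.

From now on, assume that $\cD_0$ does not reach this pair. A term that is not split has the form $\prod_Jp_{a_J}$ with $a_J-1\le r_J$, so it does not cross $I$. Only split terms contribute.

\emph{Step 2: the signed count.} If $\cD_1$ does not reach the pair, then no term of type $\B$ crosses $I$, by Lemma \ref{lem:terms}(3). If it does, then some simple splitting crosses $I$. The simple splittings have negative coefficients, and all other split terms have smaller degree. By Lemma \ref{lem:cross}, the part of degree $N-n$ of the wall-crossing is negative near $\xi$ in $C_+$. This proves (1).

\emph{Step 3: even and odd covers.} Let all points be ordinary and $g\ge1$. Write the part of degree $N-n$ of the wall-crossing of $H$ as $-O-E$. Here $O$ and $E$ collect the simple splittings with $a,c$ odd and even, respectively. Both are non-negative near $\xi$ in $C_+$. By Lemma \ref{lem:kappa}(3), the corresponding part for $\Hs$ is $-2^{1-g}O$. For $\He$ and $\Ho$ it is therefore
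\[
-\tfrac12\big((1\pm2^{1-g})O+E\big).
\]
The set $\cD_1$ consists of all pairs of non-negative even numbers with sum $2g+n-4$. Hence $O>0$ if $g\ge2$ or $|I|$ is odd.

Suppose $g=1$ and $|I|$ is even. By our assumption on $\cD_0$, no $r_S$ equals $|I|$. So $r_{[j-1]}<|I|<r_{[j]}$ for some $j$. Splitting $j$ with the even number $a=|I|-r_{[j-1]}$ gives a term that crosses $I$. Thus $E>0$.

\emph{Step 4: the exception.} It remains to treat $\Ho$ for $g=1$ and $|I|$ odd. Here $r_{[b]}=n$, so a split term that crosses $I$ has $r(\lambda)=n-2$. By Lemma \ref{lem:kappa}(1), one $\kappa_J$ contributes $p_ap_c$ with $a+c=r_J$, and every other $\kappa_{J'}$ contributes $p_{r_{J'}+1}$. Moreover, $r(\lambda')=|I|-1$ is even.

If $a$ and $c$ were even, they would have to lie in the same list. Then $\cD_0$ would reach $(|I|-1,|I^c|-1)$, contrary to our assumption. So $a$ and $c$ are odd. By Lemma \ref{lem:kappa}(3), the coefficient of the term in type $\B$ is twice that in type $\A$. By Proposition \ref{prop:P} with $h=0$, we have $WC_\B(x;p_\lambda)=\frac12WC_\A(x;p_\lambda)$. Hence $\Hs$ and $H$ have the same wall-crossing, and that of $\Ho$ is zero.
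\end{proof}

\begin{example}
Take $n=4$ and one ordinary point of order $5$, so that $g=1$. We have
\begin{align*}
\Ch_5^\B&=p_5-10p_1p_3+\tfrac{55}3p_3+\tfrac{50}3p_1^3-50p_1^2+24p_1,\\
\Ch_5^\A&=p_5-5p_1p_3-\tfrac52p_2^2+\tfrac{95}6p_3+(\text{a polynomial in }p_1).
\end{align*}
Off the walls this gives
\begin{align*}
\Hs&=\tfrac12\sum x_i^2-3\sum|x_i|+12,\\
\Ho&=\tfrac14\sum x_i^2-|x_1+x_2|-|x_1+x_3|-|x_1+x_4|+3 .
\end{align*}
So the signed count needs only the walls with $|I|$ odd, and the count of odd covers only those with $|I|$ even. At $x=(a,-a,c,-c)$ with distinct $a,c>0$, Proposition \ref{prop:graph} adds $-\frac14(a^2+c^2)+\frac52(a+c)-\frac{11}2$ to the first formula. For $(a,c)=(3,1)$ the total is $-2+2=0$, as it must be in degree $4$.
\end{example}

\section{Varying all ramification orders}\label{sec:all}
We encode covers by weighted ribbon graphs and count lattice points, as in \cite{GJV}. The new step is to follow the parity as the weights change.

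\subsection{Covers as weighted graphs}
Join a base point of $\mathbb P^1$ to the branch points by an embedded star. Take its preimage under a cover of degree $d$, and delete the edges leading to unramified points. The result is a bipartite ribbon graph of genus $g$. It has $d$ white vertices, $d$ faces, and $s$ labelled black vertices of valences $e_i$. Colour each black vertex by its branch point.

Around each white vertex and each face there are at least two black corners. Their colours are distinct and follow the cyclic order given by the star. Conversely, any connected bipartite ribbon graph with this property comes from a unique cover, with the same automorphisms: restoring the missing leaves makes each face run once around the star. By Euler's formula,
\begin{equation}\label{eq:euler}
\sum_{\text{white vertices}}(\text{valence}-2)=\sum_{\text{faces}}(\#\text{black corners}-2)=2g-2+s .
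\end{equation}

An \emph{arc} is a white vertex of valence two together with its edges. We may insert an arc along any diagonal $\eta$ that joins two black corners of a face. On the cover this is the classical grafting operation: cut along $\eta$ and glue in a sphere slit along the embedded path $f(\eta)$. The inserted piece is a disc, so we identify the old and new surfaces.

There are two regular homotopy classes of immersed loops in the sphere. Let $\gamma$ be an embedded loop that avoids the black vertices. Put $q(\gamma)=0$ if $f\circ\gamma$ is in the class of an embedded circle, and $q(\gamma)=1$ otherwise. If all orders are odd, the theta characteristic is pulled back from $\mathbb P^1$ along $\gamma$. So $q$ is then its quadratic form on homology with coefficients in $\mathbb Z/2$, and the parity of $f$ is the Arf invariant of $q$ \cite{Ati,Joh80}.

\begin{lemma}\label{lem:graft}
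Inserting an arc along $\eta$ changes $q(\gamma)$ by the intersection number $\gamma\cdot\eta$ modulo $2$.
\end{lemma}

\begin{proof}
At each crossing, continue $\gamma$ through the inserted sphere along an embedded circle that meets the slit once. Regular homotopy classes are detected by the lift to the unit tangent bundle, whose fundamental group is $\pi_1(SO(3))=\mathbb Z/2$. An embedded circle lifts to the generator, so each crossing changes the class.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:all}]
Whenever two arcs bound a face, merge them, and record the number of merged arcs as a weight. Such a family of parallel arcs cannot close up, because $s\ge3$. In the resulting \emph{reduced graph}, every face has at least three black corners or touches a white vertex of valence at least three. By \eqref{eq:euler} there are at most $4(2g-2+s)$ faces. Hence there are finitely many reduced graphs $\Gamma$.

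The covers with reduced graph $\Gamma$ correspond to the weight vectors $w\ge1$, up to $\Aut\Gamma$. Their orders are $e=e_\Gamma+Mw$. Here $e_\Gamma$ is constant, and $M$ is the unsigned incidence matrix of the arcs, viewed as edges between black vertices. By Lemma \ref{lem:graft}, the parity depends only on $w$ modulo $2$. Write $w=w_0+2v$, with the entries of $w_0$ in $\{1,2\}$. Then $\He$ and $\Ho$ are finite linear combinations of functions
\[
\#\{v\ge0\text{ integral}:Mv=u\},\qquad u=\tfrac12(e-e_\Gamma-Mw_0),
\]
where $e_\Gamma+Mw_0$ has odd entries, so that $u$ is integral.

Such a vector partition function vanishes outside the cone of the columns of $M$. That cone is divided into closed chambers by hyperplanes spanned by columns. On each chamber, the function is polynomial on every coset of the intersection of the lattices generated by the maximal independent sets of columns \cite{Stu,SV}.

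Here an independent set of columns is a subgraph whose components are trees or contain a single cycle, of odd length. Solving from the leaves inwards shows that every integer vector in its span has half-integral coordinates. So the polynomial depends only on $u$ modulo $2$, that is, on $e$ modulo $4$. Finally, the span of any set of columns is cut out by equations $u_I=u_J$, one for each bipartite component of the subgraph. This gives the stated hyperplanes.
\end{proof}

\subsection{Failure of piecewise polynomiality}
\begin{proposition}\label{prop:three}
Let $g=1$ and $s=3$, with three distinct branch points. Put $d=(e_1+e_2+e_3-3)/2$ and $a_i=d-e_i$. If all $a_i\ge0$, then
\[
H=\frac13\prod_{i=1}^3\binom{a_i+2}2,\qquad
\Hs=\frac H2+\frac{(-1)^d}2\prod_{i=1}^3\Big(\Big\lfloor\frac{a_i}2\Big\rfloor+1\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:euler} there are exactly three white vertices of valence three. There are $a_i$ arcs that miss the colour $i$. In the monodromy triple, an arc is a sheet that occurs in exactly two of the three cycles. Erasing it from both preserves the product relation and the genus.

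Erasing all arcs leaves the cyclic cover of degree $3$, with automorphism group $\mathbb Z/3$. Its graph has three hexagonal faces. Their nine diagonals between black corners form the equilateral triangulation of $\mathbb C/\sqrt{-3}\,\mathbb Z[e^{2\pi i/3}]$, with three diagonals for each pair of colours. All covers arise by distributing $a_i$ arcs over the three diagonals that miss $i$. This gives $H$.

The group $\mathbb Z/3$ permutes the three non-zero classes modulo $2$ transitively. So $q$ takes the same value on all of them for the cyclic cover, and the quadratic relation forces this value to be $1$. Each class is represented by a shortest closed geodesic avoiding the vertices. It crosses two of the three diagonals for one pair of colours, and one diagonal for each of the other pairs.

Now use $(-1)^{\mathrm{Arf}(q)}=\frac12\sum_\gamma(-1)^{q(\gamma)}$, and sum over the distributions with weight $\frac13$. The zero class contributes $H/2$. We have
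\[
[t^a]\frac1{(1-t)^2(1+t)}=\Big\lfloor\frac a2\Big\rfloor+1,\qquad
[t^a]\frac1{(1-t)(1+t)^2}=(-1)^a\Big(\Big\lfloor\frac a2\Big\rfloor+1\Big),
\]
and every $a_i$ is congruent to $d+1$ modulo $2$. By Lemma \ref{lem:graft}, each non-zero class therefore contributes $\frac16(-1)^d\prod_i(\lfloor a_i/2\rfloor+1)$.
\end{proof}

Proposition \ref{prop:three} gives two different polynomials for even and odd $d$. Any finite hyperplane arrangement has a region that contains a translate of an open cone inside $\{a_i\ge0\}$. In that region, the odd vectors $e$ with either parity of $d$ are Zariski dense. So $\Hs$ is not a polynomial there, which completes the proof of Theorem \ref{thm:all}.

\begin{thebibliography}{Joh15}
\bibitem[AS]{AS} A. Alexandrov and S. Shadrin, \emph{Elements of spin Hurwitz theory: closed algebraic formulas, blobbed topological recursion, and a proof of the Giacchetto--Kramer--Lewa\'nski conjecture}, arXiv:2105.12493.
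\bibitem[Ati]{Ati} M. F. Atiyah, \emph{Riemann surfaces and spin structures}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971).
\bibitem[CJM]{CJM} R. Cavalieri, P. Johnson and H. Markwig, \emph{Wall crossings for double Hurwitz numbers}, Adv. Math. 228 (2011).
\bibitem[CH]{CH} L. L. Cobigo and M. A. Hahn, \emph{Tropical spin Hurwitz numbers}, arXiv:2610.36390.
\bibitem[DFS]{DFS} M. Do\l\c{e}ga, V. F\'eray and P. \'Sniady, \emph{Explicit combinatorial interpretation of Kerov character polynomials as numbers of permutation factorizations}, Adv. Math. 225 (2010), arXiv:0810.3209.
\bibitem[EGS]{EGS} H. Epstein, V. Glaser and R. Stora, \emph{General properties of the $n$-point functions in local quantum field theory}, in: Structural analysis of collision amplitudes (Les Houches, 1975), North-Holland, 1976.
\bibitem[EOP]{EOP} A. Eskin, A. Okounkov and R. Pandharipande, \emph{The theta characteristic of a branched covering}, Adv. Math. 217 (2008).
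\bibitem[GT]{GT} Q. Gendron and G. Tahar, \emph{Isoresidual fibration and resonance arrangements}, arXiv:2007.14872.
\bibitem[GKL]{GKL} A. Giacchetto, R. Kramer and D. Lewa\'nski, \emph{A new spin on Hurwitz theory and ELSV via theta characteristics}, arXiv:2104.05697.
\bibitem[GJV]{GJV} I. P. Goulden, D. M. Jackson and R. Vakil, \emph{Towards the geometry of double Hurwitz numbers}, Adv. Math. 198 (2005).
\bibitem[Gun]{Gun} S. Gunningham, \emph{Spin Hurwitz numbers and topological quantum field theory}, Geom. Topol. 20 (2016).
\bibitem[IO]{IO} V. Ivanov and G. Olshanski, \emph{Kerov's central limit theorem for the Plancherel measure on Young diagrams}, in: Symmetric Functions 2001, Kluwer, 2002, arXiv:math/0304010.
\bibitem[Joh80]{Joh80} D. Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. (2) 22 (1980).
\bibitem[Joh15]{Joh15} P. Johnson, \emph{Double Hurwitz numbers via the infinite wedge}, Trans. Amer. Math. Soc. 367 (2015), arXiv:1008.3266.
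\bibitem[Lee]{Lee} J. Lee, \emph{A square root of Hurwitz numbers}, arXiv:1807.03631.
\bibitem[MS]{MS} S. Matsumoto and P. \'Sniady, \emph{Linear versus spin: representation theory of the symmetric groups}, Algebr. Comb. 3 (2020), arXiv:1811.10434.
\bibitem[OP]{OP} A. Okounkov and R. Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. 163 (2006).
\bibitem[SSV]{SSV} S. Shadrin, M. Shapiro and A. Vainshtein, \emph{Chamber behavior of double Hurwitz numbers in genus 0}, Adv. Math. 217 (2008).
\bibitem[SSZ]{SSZ} S. Shadrin, L. Spitz and D. Zvonkine, \emph{On double Hurwitz numbers with completed cycles}, J. London Math. Soc. (2) 86 (2012), arXiv:1103.3120.
\bibitem[Stu]{Stu} B. Sturmfels, \emph{On vector partition functions}, J. Combin. Theory Ser. A 72 (1995).
\bibitem[SV]{SV} A. Szenes and M. Vergne, \emph{Residue formulae for vector partitions and Euler--MacLaurin sums}, Adv. in Appl. Math. 30 (2003).
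\bibitem[WY]{WY} Z. Wang and C. Yang, \emph{Connected $(n,m)$-point functions of diagonal $2$-BKP tau-functions, and spin double Hurwitz numbers}, arXiv:2210.09576.
\end{thebibliography}
\end{document}
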